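\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[A scalar approach to the Navier boundary condition]{A Scalar
Approach to the Navier-Stokes Equations with the Kinematic and Navier
Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Qian on global weak
solutions and local strong solutions of the Navier-Stokes equations in
a smooth bounded domain in $\R^3$, under the kinematic and Navier
boundary conditions. We first observe that, for the vector Laplacian,
these conditions split into one scalar Dirichlet problem and three
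scalar Neumann problems. Then we reduce the Stokes operator to the
vector Laplacian by an explicit formula for the pressure, which is
valid for weak solutions. Finally, we obtain uniform bounds for the
Galerkin approximations from the classical energy estimates. No third
derivative of the velocity is estimated, and the only elliptic theory
quoted is that of the scalar Laplacian. The limits in the slip length
and in the viscosity are also derived.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the motion of a viscous incompressible
fluid that may slide along the wall of its container. Let
$\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$
and outward unit normal $\nu$. The velocity $u$ and the pressure $p$
obey the Navier-Stokes equations with viscosity $\mu>0$:
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u=\mu\Delta u-\nabla p,\qquad
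\nabla\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
The wall is impermeable, which is the kinematic condition:
\begin{equation}\label{kin}
u\cdot\nu=0\qquad\text{on }\Gamma .
\end{equation}
Friction is described by the Navier condition with a constant slip
length $\zeta>0$:
\begin{equation}\label{nav}
u\cdot\tau=-\zeta\,(\tau\cdot\partial_\nu u+\nu\cdot\partial_\tau u)
\qquad\text{for every vector $\tau$ tangent to }\Gamma .
\end{equation}

Chen-Qian \cite[Theorems 5.1, 5.3, and 5.4]{CQ} showed that the Galerkin
scheme built on the Stokes eigenfunctions produces a global weak
solution of \eqref{ns}--\eqref{nav} for $L^2$ data, and a local strong
solution for $H^2$ data. Their argument follows the evolution of
$\|\Delta u\|_2^2$. It therefore needs boundary conditions for
$\Delta u$, an estimate for $\nabla^3u$ computed in a moving frame, and
a gradient bound for the projected convection term.

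Another route is to establish first the $H^2$-regularity of weak
solutions of the stationary Stokes system, and then to argue as in the
no-slip case; see Beir\~ao da Veiga \cite{BV2}. The difficulty then lies
in the regularity theorem. This goes back to
Solonnikov-\v S\v cadilov \cite{SS} and Beir\~ao da Veiga \cite{BV1}, and
was extended to $L^p$ in \cite{AR,AACG}. One may also start from the
Hodge boundary conditions and their div-curl theory, as in Xiao-Xin
\cite{XX}, Monniaux-Ouhabaz \cite{MO}, and the perturbation argument of
Amrouche-Escobedo-Ghosh \cite{AEG}. In two dimensions, Demmel-Wiedemann
\cite{DW} recently obtained the required $H^2$-estimate by verifying the
Agmon-Douglis-Nirenberg conditions. Closest in spirit to this paper is
the work of Berselli \cite{Be}, which rests on the Poisson equation but
assumes that the boundary is flat.

Our purpose is to prove the existence theorem, including the regularity
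theorem for the Stokes system, from the scalar Poisson equation in an
arbitrary smooth bounded domain. The reduction consists of a few
integrations by parts in Cartesian coordinates. It uses no localization,
Korn inequality, inf-sup condition, div-curl regularity theorem, or
theory of elliptic systems.

Two known ideas lie behind it. The first, familiar from flat boundaries
and from Hodge theory (cf.\ \cite[Chapter 5]{Ta}), is that the normal
part of $u$ carries a Dirichlet condition and the tangent part a Neumann
condition. The second is that the Stokes pressure is a lower-order term;
for smooth fields satisfying \eqref{kin}--\eqref{nav}, this is
\cite[Lemmas 4.2--4.3]{CQ}. Our contribution is to implement both ideas
globally for a field known only to lie in $H^1$, so that they give
regularity itself and not just an a priori estimate. The nonlinear
arguments are the classical ones of Hopf \cite{Ho}, Kiselev-Ladyzhenskaya
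\cite{KL}, Prodi \cite{Pr}, and Heywood \cite{He}, and we give them in full.

In Section 2, we fix the notation and record two Green formulas. In
Section 3, we treat the vector Laplacian, and in Section 4 the Stokes
operator. In Section 5, we prove the main result, Theorems \ref{weak}
and \ref{strong}. Strong solutions are obtained for all divergence-free
$H^1$ data satisfying \eqref{kin}. One statement of \cite{CQ} needs a
correction: the $H^2$-bound up to $t=0$ in \cite[Theorem 5.3]{CQ} holds
if and only if $u_0$ satisfies \eqref{nav}. We prove it for all such
data, and prove it with the weight $t$ for all other data (see Remark
\ref{compat}). Finally, in Section 6, which the main result does not
need, we deduce the limits $\zeta\to0$, $\zeta\to\infty$, and $\mu\to0$.

\section{The Navier condition and its bilinear form}

We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and
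$\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Repeated indices are summed,
and \emph{smooth} means smooth up to the boundary. A vector field on
$\Omega$ is \emph{tangent} if it satisfies \eqref{kin}. Unless stated
otherwise, constants $C$ depend only on $\Omega$, and constants $M$ only
on $\Omega$ and $\zeta$.

We use the Sobolev and Rellich embedding theorems, the trace inequality
\begin{equation}\label{trace}
\|v\|_{L^2(\Gamma)}^2\le C\|v\|_2\|v\|_{H^1},
\end{equation}
and two textbook facts about \emph{scalar} functions
(see \cite[Chapter 2]{Gr} or \cite[Chapter 5]{Ta}).
\begin{itemize}
\item[(D)] If $w\in H^1_0(\Omega)$ and $\Delta w\in L^2(\Omega)$, then
$w\in H^2(\Omega)$ and $\|w\|_{H^2}\le C\|\Delta w\|_2$.
\item[(N)] If $w,h\in H^1(\Omega)$, $F\in L^2(\Omega)$, and
$(\nabla w,\nabla\theta)=(F,\theta)+\int_\Gamma h\theta$ for all smooth
$\theta$, then $w\in H^2(\Omega)$ and
$\|w\|_{H^2}\le C(\|F\|_2+\|h\|_{H^1}+\|w\|_{H^1})$.
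If $F$ and $h$ are smooth, so is $w$.
\end{itemize}

Let $K_2$ be the orthogonal complement of $\{\nabla q:q\in H^1(\Omega)\}$
in $L^2(\Omega)$, and let $P$ be the orthogonal projection onto $K_2$. Set
\[
V=K_2\cap H^1(\Omega),\qquad
D_\zeta=\{u\in K_2\cap H^2(\Omega): u\text{ satisfies \eqref{nav}}\}.
\]
Thus $V$ consists of the divergence-free tangent fields in $H^1(\Omega)$,
and $D_\zeta$ is a closed subspace of $H^2(\Omega)$. If $\varphi$ is a
smooth field, then $\varphi=P\varphi+\nabla q$ with $q$ smooth, by (N) with
$F=-\nabla\cdot\varphi$ and $h=\varphi\cdot\nu$. In particular, the smooth
elements of $V$ are dense in $K_2$.

Fix any smooth extension of $\nu$ to $\overline\Omega$, and put
$\pi u=(u\cdot\nabla)\nu$. This expression contains no derivative of $u$.
On the tangent planes of $\Gamma$, $\pi$ is the shape operator, which is
symmetric and maps each such plane to itself. Define
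\[
\E(u,v)=(\nabla u,\nabla v)+\int_\Gamma(\zeta^{-1}u-\pi u)\cdot v .
\]
This form is bounded on $H^1(\Omega)$ and symmetric on tangent fields. By
\eqref{trace}, there is $\Lambda>0$, depending only on $\Omega$, such that
\begin{equation}\label{coer}
\E(v,v)+\Lambda\|v\|_2^2\ge\tfrac12\|v\|_{H^1}^2
+\zeta^{-1}\|v\|_{L^2(\Gamma)}^2 .
\end{equation}

If $u\in H^2(\Omega)$ is tangent, then differentiating \eqref{kin} along
a tangent vector $\tau$ gives
\begin{equation}\label{shape}
\nu\cdot\partial_\tau u=-u\cdot\pi\tau=-\pi u\cdot\tau
\qquad\text{on }\Gamma .
\end{equation}
Hence \eqref{nav} holds if and only if the tangent part of
$Bu:=\partial_\nu u+\zeta^{-1}u-\pi u$ vanishes on $\Gamma$. Since
$((\nabla\times u)\times\nu)\cdot\tau
=\tau\cdot\partial_\nu u-\nu\cdot\partial_\tau u$, it is also equivalent to
$(\nabla\times u)\times\nu=-\zeta^{-1}u+2\pi u$, which is the vorticity
form used in \cite{CQ}. The usual Green formula reads
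\begin{equation}\label{green}
\E(u,v)=-(\Delta u,v)+\int_\Gamma Bu\cdot v
\qquad\text{for }u\in H^2(\Omega),\ v\in H^1(\Omega).
\end{equation}
In the second formula, the test field need not be divergence-free.

\begin{lemma}\label{curl}
If $u\in V$ and $\varphi$ is a smooth tangent field, then
\[
\E(u,\varphi)=(\nabla\times u,\nabla\times\varphi)
+\int_\Gamma(\zeta^{-1}u-2\pi u)\cdot\varphi .
\]
\end{lemma}

\begin{proof}
One integration by parts gives
\[
(\nabla u,\nabla\varphi)-(\nabla\times u,\nabla\times\varphi)
=\int_\Omega\partial_iu^j\,\partial_j\varphi^i
=\int_\Gamma\nu\cdot(u\cdot\nabla)\varphi
-\big(u,\nabla(\nabla\cdot\varphi)\big).
\]
The last term vanishes because $u\in K_2$. The boundary integrand equals
$-\pi u\cdot\varphi$, by \eqref{shape} applied to $\varphi$ with $\tau=u$.
\end{proof}

\section{Elliptic estimates by scalar components}

In this section there is no divergence constraint and no pressure.

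\begin{theorem}\label{laplace}
Let $u\in H^1(\Omega)$ be tangent, let $g\in L^2(\Omega)$, and suppose that
\begin{equation}\label{vec}
\E(u,\varphi)=(g,\varphi)\qquad\text{for every smooth tangent field }\varphi .
\end{equation}
Then $u\in H^2(\Omega)$, $-\Delta u=g$, $u$ satisfies \eqref{nav}, and
$\|u\|_{H^2}\le M(\|g\|_2+\|u\|_{H^1})$.
\end{theorem}

\begin{proof}
Test fields with compact support give $-\Delta u=g$ in the sense of
distributions. Hence, for any smooth field $X$,
\[
-\Delta(u\cdot X)=F_X:=g\cdot X-2\nabla u:\nabla X-u\cdot\Delta X
\in L^2(\Omega).
\]
Since $u\cdot\nu\in H^1_0(\Omega)$, (D) shows that $u\cdot\nu\in H^2(\Omega)$.

Now let $\tau$ be a smooth tangent field and $\theta$ a smooth function.
By the product rule,
\[
\nabla(u\cdot\tau)\cdot\nabla\theta
=\nabla u:\nabla(\theta\tau)-\theta\,\nabla u:\nabla\tau
+u^j\,\nabla\tau^j\cdot\nabla\theta .
\]
Integrate over $\Omega$, use \eqref{vec} with $\varphi=\theta\tau$ for the
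first term on the right, and integrate the last term by parts. The result is
\[
(\nabla(u\cdot\tau),\nabla\theta)=(F_\tau,\theta)+\int_\Gamma h\theta,
\qquad h=u\cdot\partial_\nu\tau-(\zeta^{-1}u-\pi u)\cdot\tau .
\]
As $h$ contains no derivative of $u$, it lies in $H^1(\Omega)$, and (N)
shows that $u\cdot\tau\in H^2(\Omega)$.

Apply this to the three tangent fields $\tau_i=e_i-\nu^i\nu$, where $(e_i)$
is the standard basis of $\R^3$. Since
\[
u^i=u\cdot\tau_i+(u\cdot\nu)\,\nu^i\qquad\text{in }\Omega,
\]
we obtain $u\in H^2(\Omega)$, and the bounds in (D) and (N) give the
estimate. Finally, \eqref{green} and \eqref{vec} yield
$\int_\Gamma\theta\,Bu\cdot\tau_i=0$ for all smooth $\theta$. The
$\tau_i$ span each tangent plane, so \eqref{nav} holds.
\end{proof}

\section{The Stokes operator}

The Stokes operator is $S=P\Delta$, with domain $D_\zeta$. By \eqref{green},
\begin{equation}\label{form}
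\E(u,v)=-(Su,v)\qquad\text{for }u\in D_\zeta,\ v\in V .
\end{equation}

\subsection{The pressure of a weak solution}
The central step is the converse of \eqref{form}. It rests on the fact
that $\E(u,\cdot)$ is bounded in the $L^2$-norm on tangent gradients.

\begin{theorem}\label{stokes}
Let $u\in V$ and $f\in K_2$ satisfy $\E(u,v)=(f,v)$ for all $v\in V$. Then
$u\in D_\zeta$, $-Su=f$, and $\|u\|_{H^2}\le M(\|f\|_2+\|u\|_{H^1})$.
\end{theorem}

\begin{proof}
Put $b=\zeta^{-1}u-2\pi u$ and $z=b\times\nu$ in $\Omega$. Then
$\|z\|_{H^1}\le M\|u\|_{H^1}$, and $\nu\times z=b$ on $\Gamma$ because $b$
is tangent.

Let $\varphi=P\varphi+\nabla q$ be a smooth tangent field. Then
$P\varphi\in V$, and $\nabla q$ is smooth, tangent, and curl-free. Lemma
\ref{curl} and the divergence theorem give
\[
\E(u,\nabla q)=\int_\Gamma b\cdot\nabla q
=\int_\Gamma\nu\cdot(z\times\nabla q)=(\nabla\times z,\nabla q).
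\]
Adding $\E(u,P\varphi)=(f,\varphi)$ and recalling that
$\nabla q=(I-P)\varphi$, we obtain \eqref{vec} with
\[
g=f+(I-P)(\nabla\times z).
\]
Since $Pg=f$ and $\|g\|_2\le\|f\|_2+M\|u\|_{H^1}$, Theorem \ref{laplace}
gives all the assertions.
\end{proof}

\subsection{Eigenfunctions}
Let $A=\Lambda I-S$ and $[u,v]=\E(u,v)+\Lambda(u,v)$. By \eqref{coer},
$[\cdot,\cdot]$ is an inner product on $V$ whose norm is equivalent to the
$H^1$-norm.

\begin{theorem}\label{spec}
The operator $A:D_\zeta\to K_2$ is bijective, and
\begin{equation}\label{H2}
\|u\|_{H^2}\le M\|Au\|_2\qquad\text{for }u\in D_\zeta .
\end{equation}
There is an orthonormal basis $\{a_k\}_{k\ge0}\subset D_\zeta$ of $K_2$ with
$Aa_k=\alpha_ka_k$ and $0<\alpha_k\uparrow\infty$. The projections
$P_Nv=\sum_{k\le N}(v,a_k)a_k$ commute with $A$ on $D_\zeta$. On $V$, they
are orthogonal for $[\cdot,\cdot]$ and converge strongly to the identity.
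\end{theorem}

\begin{proof}
Given $f\in K_2$, the Riesz theorem provides a unique $u\in V$ with
$[u,v]=(f,v)$ for all $v\in V$, and $\|u\|_{H^1}\le2\|f\|_2$. By
\eqref{form} and Theorem \ref{stokes}, applied to $f-\Lambda u$, this
equation is equivalent to $u\in D_\zeta$ and $Au=f$, and \eqref{H2} holds.
Thus $A^{-1}$ is a symmetric, positive, injective, and compact operator on
$K_2$, and the spectral theorem gives the basis. The remaining claims follow
from $[a_k,v]=\alpha_k(a_k,v)$ for $v\in V$, which shows in particular that
$\{a_k\}$ is a complete orthogonal system in $V$.
\end{proof}

The $a_k$ are the eigenfunctions of the form $\E$ on $V$, so they give the
same Galerkin scheme as in \cite{CQ}.

\section{Weak and strong solutions}

Let $u_0\in K_2$. A \emph{weak solution} of \eqref{ns}--\eqref{nav} is a map
$u:[0,\infty)\to K_2$ with the following three properties for every $T>0$.
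First, $u\in L^2(0,T;V)$. Second,
\begin{equation}\label{wf}
(u(T),\varphi(T))-(u_0,\varphi(0))
=\int_0^T\big\{(u,\partial_t\varphi)-\mu\,\E(u,\varphi)
-(u\cdot\nabla u,\varphi)\big\}\,dt
\end{equation}
for all smooth $\varphi(t,x)$ with $\varphi(t)\in K_2$. Third,
\begin{equation}\label{ei}
\|u(T)\|_2^2+2\mu\int_0^T\E(u,u)\,dt\le\|u_0\|_2^2 .
\end{equation}
This is the definition in \cite{CQ}, in view of Lemma \ref{curl} and the
identity $(u\cdot\nabla u,\varphi)=(\nabla\times u,u\times\varphi)$. By
\eqref{coer} and the Gronwall inequality, \eqref{ei} implies
\begin{equation}\label{eb}
\|u(T)\|_2^2+\mu\int_0^T\Big(\|u\|_{H^1}^2
+\frac2\zeta\|u\|_{L^2(\Gamma)}^2\Big)dt\le e^{2\mu\Lambda T}\|u_0\|_2^2 .
\end{equation}

A \emph{strong solution} on $[0,T]$ is a field
$u\in C([0,T];V)\cap L^2(0,T;D_\zeta)$ with $\partial_tu\in L^2(0,T;K_2)$
that satisfies \eqref{ns} almost everywhere for some
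$p\in L^2(0,T;H^1(\Omega))$.

The Galerkin approximation $u^N(t)\in\operatorname{span}\{a_0,\dots,a_N\}$
is defined by the system of ordinary differential equations
\begin{equation}\label{gal}
\partial_tu^N=\mu Su^N-P_N(u^N\cdot\nabla u^N),\qquad u^N(0)=P_Nu_0 .
\end{equation}
Since $(v\cdot\nabla w,w)=0$ for $v,w\in V$, taking the inner product with
$u^N$ shows that $u^N$ satisfies \eqref{ei} and \eqref{eb}. In particular,
$u^N$ exists for all $t\ge0$.

\subsection{Global weak solutions}
We use Hopf's compactness argument in the following form.

\begin{lemma}\label{comp}
Let $u_n:[0,\infty)\to K_2$. Suppose that, for each $T>0$, the quantities
$\sup_{t\le T}\|u_n(t)\|_2$ and $\|u_n\|_{L^2(0,T;H^1)}$ are bounded, and the
functions $(u_n(\cdot),\phi)$ are equicontinuous on $[0,T]$ for each $\phi$
in a set with dense span in $K_2$. Then a subsequence converges to some $u$
weakly in $K_2$ at every time and, for each $T$, weakly in $L^2(0,T;V)$ and
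strongly in $L^2(0,T;K_2)$ and in $L^2((0,T)\times\Gamma)$.
\end{lemma}

\begin{proof}
The Arzel\`a-Ascoli theorem, a diagonal argument, and the uniform bounds
give the two weak convergences. For $r_n=u_n-u$, Theorem \ref{spec}, with
any fixed value of $\zeta$, gives
\[
\int_0^T\|r_n\|_2^2\le\int_0^T\|P_mr_n\|_2^2
+\frac1{\alpha_{m+1}}\int_0^T[r_n,r_n].
\]
Let $n\to\infty$, using dominated convergence in the first term on the
right, and then let $m\to\infty$. The convergence on $\Gamma$ now follows
from \eqref{trace}.
\end{proof}

\begin{theorem}\label{weak}
For every $u_0\in K_2$, a subsequence of $\{u^N\}$ converges in
$L^2(0,T;K_2)$, for all $T>0$, to a weak solution of \eqref{ns}--\eqref{nav}.
\end{theorem}

\begin{proof}
Since $a_k\in H^2(\Omega)\subset L^\infty(\Omega)$, \eqref{gal} and
\eqref{eb} show that $\frac{d}{dt}(u^N,a_k)$ is bounded in $L^2(0,T)$ for
each $k$. Hence Lemma \ref{comp} applies. The limit $u$ satisfies \eqref{ei},
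because the boundary terms converge and the other terms are weakly lower
semicontinuous.

By \eqref{form} and \eqref{gal}, $u^N$ satisfies \eqref{wf} with $P_Nu_0$ in
place of $u_0$, and with $P_N\varphi$ in place of $\varphi$ in the
convection term. The latter replacement changes the integral by at most
\[
C\sup_{t\le T}\|P_N\varphi(t)-\varphi(t)\|_{H^1}\int_0^T\|u^N\|_{H^1}^2 ,
\]
which tends to zero by Theorem \ref{spec}, since $\varphi([0,T])$ is compact
in $V$. Finally, $u^N\to u$ strongly and $\nabla u^N\to\nabla u$ weakly in
$L^2((0,T)\times\Omega)$, and $\varphi$ is bounded. Thus the convection term
passes to the limit along with the linear terms.
\end{proof}

\subsection{Local strong solutions}

\begin{theorem}\label{strong}
Let $u_0\in V$; in particular, $u_0$ may be any element of
$K_2\cap H^2(\Omega)$. There are $T^*,M_1>0$, depending only on $\Omega$,
$\zeta$, $\mu$, and an upper bound for $\|u_0\|_{H^1}$, with the following
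properties.
\begin{itemize}
\item[(i)] Problem \eqref{ns}--\eqref{nav} has a unique strong solution $u$
on $[0,T^*]$.
\item[(ii)] For all $N$ and all $t\in(0,T^*]$,
\[
\|u^N(t)\|_{H^2}^2+\|\partial_tu^N(t)\|_2^2\le M_1/t .
\]
\item[(iii)] If $u_0\in D_\zeta$, then, for all $N$ and all $t\in[0,T^*]$,
\[
\|u^N(t)\|_{H^2}^2+\|\partial_tu^N(t)\|_2^2
\le M_2(\Omega,\zeta,\mu,\|u_0\|_{H^2}).
\]
\end{itemize}
The bounds in {\rm(ii)} and {\rm(iii)} also hold for $u$ at almost every time.
\end{theorem}

\begin{proof}
Here $M$ may depend on $\mu$ and, once $T^*$ has been chosen, on the bound
for $\|u_0\|_{H^1}$. It never depends on $N$.

\emph{Step 1: the $H^1$-bound.} Write $v=u^N$ and $y=1+(Av,v)$. Equation
\eqref{gal} reads
$\partial_tv+\mu Av=\mu\Lambda v-P_N(v\cdot\nabla v)$. By the Sobolev
inequality and \eqref{H2},
\[
\|v\cdot\nabla v\|_2\le\|v\|_6\|\nabla v\|_3
\le C\|v\|_{H^1}^{3/2}\|v\|_{H^2}^{1/2}\le My^{3/4}\|Av\|_2^{1/2}.
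\]
Therefore
\begin{equation}\label{key}
\|\partial_tv+\mu Av\|_2\le\frac\mu2\|Av\|_2+My^{3/2}.
\end{equation}
Squaring this inequality and using $y'=2(Av,\partial_tv)$, we obtain
\begin{equation}\label{ode}
\mu y'+\|\partial_tv\|_2^2+\frac{\mu^2}2\|Av\|_2^2\le M_0y^3,
\qquad M_0=M_0(\Omega,\zeta,\mu).
\end{equation}
By Theorem \ref{spec}, $y(0)\le1+[u_0,u_0]\le y_0$, where $y_0$ depends
only on $\Omega$, $\zeta$, and the bound for $\|u_0\|_{H^1}$. Set
$T^*=\mu/(4M_0y_0^2)$. Since $(y^{-2})'\ge-2M_0/\mu$, we have
$y\le\sqrt2\,y_0$ on $[0,T^*]$. Integrating \eqref{ode} then gives
\begin{equation}\label{first}
\sup_{t\le T^*}\|v\|_{H^1}^2
+\int_0^{T^*}\big(\|\partial_tv\|_2^2+\|v\|_{H^2}^2\big)\,dt\le M .
\end{equation}

\emph{Step 2: the $H^2$-bounds.} Let $w=\partial_tv$. Differentiate
\eqref{gal} in $t$ and take the inner product with $w$:
\begin{equation}\label{lin}
\frac12\frac{d}{dt}\|w\|_2^2+\mu\,\E(w,w)=-(w\cdot\nabla v,w)
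\le\|\nabla v\|_2\|w\|_4^2\le M\|w\|_2^{1/2}\|w\|_{H^1}^{3/2}.
\end{equation}
By \eqref{coer} and the Young inequality,
$\frac{d}{dt}\|w\|_2^2\le M\|w\|_2^2$, so that
\begin{equation}\label{prop}
\|w(t)\|_2^2\le M\|w(s)\|_2^2\qquad\text{for }0\le s\le t\le T^* .
\end{equation}
Integrating over $s\in(0,t)$ and using \eqref{first}, we find
$t\|w(t)\|_2^2\le M$. If $u_0\in D_\zeta$, then
$\|Av(0)\|_2\le\|Au_0\|_2$, so \eqref{key} bounds $\|w(0)\|_2$, and we take
$s=0$ in \eqref{prop} instead. In either case, \eqref{key} gives
$\frac\mu2\|Av\|_2\le\|w\|_2+M$. Together with \eqref{H2}, this proves (ii)
and (iii).

\emph{Step 3: the limit.} By weak compactness and lower semicontinuity, the
weak solution $u$ of Theorem \ref{weak} inherits all these bounds, and it
lies in $L^2(0,T^*;D_\zeta)$ because $D_\zeta$ is closed in $H^2(\Omega)$.
For $r=(P_m-P_n)u$,
\[
\sup_{t\le T^*}[r,r]\le\int_0^{T^*}\Big(\frac{[r,r]}{T^*}
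+2\|\partial_tr\|_2\|Ar\|_2\Big)dt\to0\qquad\text{as }m,n\to\infty,
\]
so $u\in C([0,T^*];V)$. Since $u\cdot\nabla u\in L^2(0,T^*;L^2(\Omega))$ and
smooth fields are dense in $K_2$, \eqref{wf} and \eqref{form} give
$u(0)=u_0$ and $\partial_tu=P(\mu\Delta u-u\cdot\nabla u)$. This is
\eqref{ns} with $\nabla p=(I-P)(\mu\Delta u-u\cdot\nabla u)$.

If $\tilde u$ is another strong solution, then $w=u-\tilde u$ satisfies
\eqref{lin} with $v=u$. Hence \eqref{prop} holds, and $w(0)=0$ gives $w=0$.
\end{proof}

\begin{remark}\label{compat}
In \cite[Theorem 5.3]{CQ}, the bound in (iii) is stated for every
$u_0\in K_2\cap H^2(\Omega)$. However, the hypothesis $u_0\in D_\zeta$ is
necessary. If $\|u^N(t)\|_{H^2}$ is bounded uniformly in $N$ and in small
$t>0$, then $P_Nu_0$ is bounded in the Hilbert space $D_\zeta$, so its
$L^2$-limit $u_0$ lies in $D_\zeta$. The hypothesis is not automatic: in the
unit ball, the rotation $u_0=e_3\times x$ belongs to $K_2\cap H^2(\Omega)$,
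but it has zero strain and nonzero boundary values, and so violates
\eqref{nav}. Thus (iii) covers all data for which that bound is true.
Part (i) gives \cite[Theorem 5.4]{CQ} with no compatibility condition.
\end{remark}

\section{Limits in the slip length and in the viscosity}

We first recover \cite[Theorem 5.2]{CQ}.

\begin{theorem}
Fix $u_0\in K_2$ and $\mu>0$, and let $u_\zeta$ be a weak solution with slip
length $\zeta$. As $\zeta\to0$, or as $\zeta\to\infty$, a subsequence
converges in $L^2(0,T;K_2)$, for all $T$, to a field $u$.
\begin{itemize}
\item[(i)] If $\zeta\to0$, then $u$ is a weak solution with the no-slip
condition: $u\in L^2(0,T;H^1_0(\Omega))$, \eqref{ei} holds, and \eqref{wf}
holds for all test fields that vanish on $\Gamma$.
\item[(ii)] If $\zeta\to\infty$, then $u$ is a weak solution with complete
slip, that is, with $\zeta^{-1}$ replaced by $0$ in $\E$.
\end{itemize}
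\end{theorem}

\begin{proof}
The right-hand side of \eqref{eb} is independent of $\zeta$. The
divergence-free fields $\phi\in C_c^\infty(\Omega)$ are dense in $K_2$
\cite[Chapter I, Theorem 1.4]{Te}. For such $\phi$, \eqref{wf} has no boundary
term, so $\frac{d}{dt}(u_\zeta,\phi)$ is bounded in $L^2(0,T)$, and Lemma
\ref{comp} applies. We pass to the limit in \eqref{wf} and \eqref{ei} as in
Theorem \ref{weak}. In case (i), we first discard the nonnegative term
containing $\zeta^{-1}$ from \eqref{ei}. The trace of $u$ then vanishes,
since $\int_0^T\|u_\zeta\|_{L^2(\Gamma)}^2=O(\zeta)$ by \eqref{eb}.
\end{proof}

The inviscid limit follows from \eqref{green} by the energy method
(cf.\ Iftimie-Planas \cite{IP}). The rate below is known; see
Iftimie-Sueur \cite{IS} and Xiao-Xin \cite{XX}.

\begin{theorem}
Let $U\in C([0,T];K_2)\cap L^2(0,T;H^2\cap W^{1,\infty}(\Omega))$ solve the
Euler equations $\partial_tU+P(U\cdot\nabla U)=0$ with $U(0)=u_0$. For
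$0<\mu\le\mu_0$, let $u^\mu$ be a strong solution of
\eqref{ns}--\eqref{nav} on $[0,T]$. Then, with $M_3$ independent of $\mu$,
\[
\sup_{t\le T}\|u^\mu-U\|_2^2+\mu\int_0^T\|u^\mu-U\|_{H^1}^2\,dt
\le M_3\,\mu^{3/2}.
\]
\end{theorem}

\begin{proof}
The difference $w=u^\mu-U$ satisfies $w(0)=0$ and
\[
\frac12\frac{d}{dt}\|w\|_2^2+\mu\,\E(w,w)
=-(w\cdot\nabla U,w)-\mu\,\E(U,w).
\]
By \eqref{green}, \eqref{trace}, and the Young inequality,
\[
\mu|\E(U,w)|\le M\mu\|U\|_{H^2}\|w\|_2^{1/2}\|w\|_{H^1}^{1/2}
\le\frac\mu4\|w\|_{H^1}^2+\|w\|_2^2+M\mu^{3/2}\|U\|_{H^2}^2 .
\]
Since $|(w\cdot\nabla U,w)|\le\|\nabla U\|_\infty\|w\|_2^2$, the claim
follows from \eqref{coer} and the Gronwall inequality.
\end{proof}

The statement of \cite[Theorem 6.1]{CQ} displays the bound $O(\mu)$ for
$\|u^\mu-U\|_2$, whereas its proof gives this bound for the square of the
norm. It is the latter estimate that is recovered and improved here.

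\end{document}
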